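\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\trop}{\mathrm{trop}}
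\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{Block sums and tropicalizations of unitary modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Assaf, Brandt, Bruce, Chan, and Vlad: the Hermitian tropical spectral sequence vanishes on its second page, and the weight zero compactly supported cohomology of the varieties $\cA_{g,g}$ is a Hopf algebra. The proofs use no perfect forms, Steinberg modules, or $K$-theory. The first is valid with arbitrary coefficients.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part*{Introduction}

This paper reproves the main results of \cite{ABBCV} on special unitary groups. Let $E=\QQ(\sqrt{-d})\subset\CC$ be an imaginary quadratic field whose ring of integers $R$ is a principal ideal domain, so that $d\in\{1,2,3,7,11,19,43,67,163\}$. Write $\PD_n$ for the cone of positive definite Hermitian $n\times n$ matrices, and $P_n$ for the cone of positive semidefinite ones whose kernel is defined over $E$. The group $G_n=\GL_n(R)$ acts on both by $A\mapsto hAh^*$. Put
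\[
X_n=P_n/G_n,\qquad Y_n=\PD_n/G_n,
\]
with the polyhedral topology recalled in Section~\ref{sec:cones}. Adding a zero row and column gives closed embeddings
\begin{equation}\label{eq:chain}
X_0\subset X_1\subset X_2\subset\cdots,\qquad X_n\setminus X_{n-1}=Y_n.
\end{equation}

\medskip
\noindent{\bf The tropical spectral sequence.} The filtration \eqref{eq:chain} has a spectral sequence in Borel--Moore homology, with $E^1_{n,k}=H^{\BM}_{n+k}(Y_n)$.

\begin{maintheorem}\label{thm:vanishing}
With coefficients in any abelian group, this spectral sequence has $E^2=0$. More precisely, $d^1$ is obtained by splicing canonically split exact sequences
\begin{equation}\label{eq:ses}
0\longrightarrow H^{\BM}_m(X_n)\xrightarrow{\ j\ }H^{\BM}_m(Y_n)\xrightarrow{\ \delta\ }H^{\BM}_{m-1}(X_{n-1})\longrightarrow0.
\end{equation}
\end{maintheorem}

\noindent Over $\QQ$, these are the convergence theorem and the doubling phenomenon of \cite[\S\S3.4--3.5]{ABBCV}. They yield the following source of unstable classes, also from that paper.

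\begin{maincorollary}\label{cor:unstable}
For $0\le k<2n-2$, the group $H^k(\GL_n(R);\QQ)$ embeds canonically in $H^{2n+k}(\GL_{n+1}(R);\QQ)$.
\end{maincorollary}

\noindent See Section~\ref{sec:vanishing}. The proof is that $X_{n-1}\subset X_n$ extends to the proper map $(A,t)\mapsto\diag(A,t)$ on $X_{n-1}\times[0,\infty)$, a space with no Borel--Moore homology.

\medskip
\noindent{\bf The Hopf structure.} Let $\cA_{g,g}$ be the locally symmetric variety attached to the special unitary group of the standard skew-Hermitian lattice $R^{2g}$; see Section~\ref{sec:trop}. It parametrizes polarized abelian varieties with an action of $R$ of signature $(g,g)$.

\begin{maintheorem}\label{thm:hopf}
Suppose $d\neq1,3$. Then $\bigoplus_{g,k}W_0H_c^{g+k}(\cA_{g,g};\QQ)$ is a bigraded Hopf algebra whose coproduct is graded-cocommutative.
\end{maintheorem}

\noindent See Section~\ref{sec:hopf}. The proof is independent of Theorem~\ref{thm:vanishing}. A convexity argument shows that $H_*^{\BM}(X_g;\QQ)$ is computed by configurations of vectors of rank at most $g$. Configurations form a differential graded algebra containing an element $e$ with $\partial e=1$. This equation lets us pass directly to a quotient complex on which the Hopf structure is given by formulas.

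Beyond basic algebraic topology, we use reduction theory (Theorem~\ref{thm:reduction}) and, for Theorem~\ref{thm:hopf}, the classical description of toroidal boundaries and its relation to weight zero cohomology (\S\ref{subsec:comparison}). These are also inputs to \cite{ABBCV}. That paper contains further theorems, on general Lie types and on level structures for $\cA_g$, which we neither use nor reprove.

\subsection*{History and context}\mbox{}

{\bf Inflation.} Elbaz-Vincent, Gangl, and Soul\'e introduced the inflation of well-rounded forms \cite[\S6]{EGS}. The inflation subcomplex of the perfect cone complex over $\ZZ$ was shown to be rationally acyclic in \cite[\S5]{BBCMMW}, by studying coloops of minimal vectors and matching the alternating cones in pairs. Brown, Chan, Galatius, and Payne deduced the analogue of Theorem~\ref{thm:vanishing} for $\GL_n(\ZZ)$ with rational coefficients \cite[\S2]{BCGP}, and \cite{ABBCV} adapts these arguments to $R$. Our map need not be injective or cellular, so this combinatorics is unnecessary. The closest precedent for our argument is due to Odaka \cite{Odaka}, who uses products of flat tori to contract the boundary of his Gromov--Hausdorff compactification of $\cA_g$ inside the union of these boundaries over all $g$. Block sums also underlie the products in \cite{BCGP}.

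{\bf Hopf algebras.} A Hopf structure on the Steinberg homology of general linear groups was found in \cite{BCGP} using $K$-theory, and independently by Ash, Miller, and Patzt \cite{AMP} using the sharbly resolution of Lee and Szczarba \cite{LS}. Pal and Payne proved that the two agree over $\ZZ$ \cite{PP}. The idea of dividing by the rank one class is from \cite{BCGP}. With either construction, the route to Theorem~\ref{thm:hopf} in \cite{ABBCV} passes through Borel--Serre duality, inflation, and the truncations of the tropical spectral sequence. Propositions~\ref{prop:model} and~\ref{prop:quotient} replace those steps.

The bialgebra in Lemma~\ref{lem:bialgebra} is that of \cite{AMP}, except that we do not identify $v$ with $-v$. We write its coproduct as Patzt and Willwacher do \cite{PW}, and include the verification. Its matroid counterpart goes back to Schmitt \cite{Schmitt}. The map from sharblies to quadratic forms is also noted in \cite{AMP}. Adjoining an element to contract a complex is the algebraic form of inflation; Bruce, Bucciarelli, and Zacovic use this device for differential graded algebras of matroids \cite{BBZ}.

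\part{The tropical spaces}

\section{Cones of Hermitian matrices}\label{sec:cones}

A \emph{rational cone} is the nonnegative span of finitely many positive semidefinite Hermitian matrices with entries in $E$. The kernel of a sum of positive semidefinite matrices is the intersection of their kernels, so $P_n$ is convex and contains every rational cone. We declare a subset of $P_n$ open if it meets each rational cone in a relatively open set. On $\PD_n$ this is the Euclidean topology.

An \emph{admissible decomposition} is a $G_n$-invariant fan of rational cones that covers $\PD_n$ and has finitely many orbits of cones.

\begin{theorem}[{Reduction theory, \cite[II.4--5]{AMRT}}]\label{thm:reduction}
Admissible decompositions exist, and each has support $P_n$. If $\sigma$ and $\tau$ are rational cones, then $h\sigma\cap\tau\cap\PD_n$ is empty for all but finitely many $h\in G_n$.
\end{theorem}

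It follows that for any admissible decomposition $\Sigma$,
\begin{equation}\label{eq:cover}
\text{every rational cone $\tau$ is covered by finitely many cones of $\Sigma$.}
\end{equation}
Indeed, enlarge $\tau$ to contain the identity matrix. Then $\tau\cap\PD_n$ is dense in $\tau$ and is covered by finitely many closed cones of $\Sigma$. By \eqref{eq:cover}, the geometric realization $|\Sigma|$ is homeomorphic to $P_n$. In particular, our topology is the one defined by perfect cones in \cite{ABBCV}.

Fix the barycentric subdivision $\Sigma_n$ of some admissible decomposition. It is simplicial, and an element of $G_n$ that preserves one of its cones fixes that cone pointwise. Hence $X_n$ is the open cone over a finite CW complex, and $\dim X_n=n^2$. Let $\rho_n\colon X_n\to[0,\infty)$ be the radial coordinate, which is linear on each cone of $\Sigma_n$ and equal to $1$ on the primitive integral generator of each ray. This function is proper and vanishes only at $0$.

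Since $R$ is a principal ideal domain, a saturated submodule of $R^n$ has a free complement. Therefore
\begin{equation}\label{eq:extend}
\text{every isomorphism between saturated submodules of $R^n$ extends to an element of $G_n$.}
\end{equation}
For $A\in P_n$, the saturated submodule $M(A)=R^n\cap\im A$ is a lattice in $\im A$. It carries the positive definite form $Ay\mapsto y^*Ay$. This Hermitian lattice determines $A$, and the construction is $G_n$-equivariant. By \eqref{eq:extend}, the points of $X_n$ are thus the isometry classes of positive definite Hermitian lattices of rank at most $n$. So $X_{n-1}\to X_n$ is injective. Its image is the subcomplex of singular matrices, with complement $Y_n$. We set $X_{-1}=\emptyset$.

\section{The tropicalization in the special unitary case}\label{sec:trop}

This section is needed only for Theorem~\ref{thm:hopf}. Assume $d\ne1,3$, so that $R^\times=\{\pm1\}$, and set
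\[
J=\begin{pmatrix}0&1_g\\-1_g&0\end{pmatrix},\qquad
\Gamma=\{\gamma\in\SL_{2g}(R):\gamma^*J\gamma=J\},\qquad
\cA_{g,g}=\Gamma\backslash\cH_{g,g}.
\]
Here $\cH_{g,g}$ is the domain of complex $g\times g$ matrices $Z$ with $(Z-Z^*)/2i$ positive definite, and $\cA_{0,0}$ is a point.

\subsection{The comparison theorem}\label{subsec:comparison}

We recall the following from \cite[Chapter III]{AMRT}; see \cite[\S4.1]{Lan} for this example. Rational boundary components $F_W$ correspond to isotropic subspaces $W\subset E^{2g}$, and $F_{W'}\subset\overline{F_W}$ exactly when $W\subset W'$. Each component $F$ determines a vector subgroup $U(F)\subset\SU(g,g)$ and an open cone in it. For $W_0=E^g\oplus0$ and $F_0=F_{W_0}$, this subgroup consists of the matrices
\[
u(A)=\begin{pmatrix}1&A\\0&1\end{pmatrix},\qquad A=A^*,
\]
and the cone is $\PD_g$. The stabilizer of $W_0$ in $\Gamma$ acts on it through its upper left block. Every $h\in G_g$ occurs as such a block, since $\diag(h,(h^*)^{-1})\in\Gamma$.

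An admissible collection consists of a fan $\Sigma_F$ in each $U(F)$, admissible for the stabilizer of $F$, such that conjugation by $\gamma^{-1}$ embeds $\Sigma_F$ in $\Sigma_{F'}$ whenever $\gamma\in\Gamma$ and $\gamma F'\subset\overline F$. The \emph{tropicalization} $A_{g,g}^{\trop}$ is the colimit of the spaces $|\Sigma_F|$ along these embeddings. We choose a collection whose toroidal compactification has normal crossings boundary. The tropicalization is then the cone over the boundary complex, and Deligne's theory of weights gives the following.

\begin{theorem}[{\cite[Theorem 5.8]{CGP}, \cite[Corollary 2.9]{OO}}]\label{thm:comparison}
There is a canonical isomorphism $W_0H^*_c(\cA_{g,g};\QQ)\cong H^*_c(A_{g,g}^{\trop};\QQ)$.
\end{theorem}

\subsection{Reduction to one cusp}

\begin{lemma}\label{lem:transitive}
The group $\Gamma$ acts transitively on the $g$-dimensional isotropic subspaces of $E^{2g}$.
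\end{lemma}

\begin{proof}
Given such a subspace $W$, let $x$ be a $2g\times g$ matrix whose columns form a basis of the summand $W\cap R^{2g}$. Then $x^*Jx=0$, and there is a $2g\times g$ matrix $y$ over $R$ with $x^*Jy=1$. If $y_1,y_2$ are its two blocks, then $y^*Jy=S-S^*$ for $S=y_1^*y_2$. Hence the square matrix $\gamma=(x\mid y+xS)$ satisfies $\gamma^*J\gamma=J$ and $\gamma W_0=W$.

It remains to see that the unit $\det\gamma=\pm1$ equals $1$. Let $D$ be the discriminant of $E$. Conjugation is trivial on $R/(\sqrt D)$, so $\gamma$ is symplectic over this ring, and taking Pfaffians gives $\det\gamma\equiv1\pmod{\sqrt D}$. As $|D|>4$, the element $\sqrt D$ does not divide $2$.
\end{proof}

\begin{proposition}\label{prop:trop}
The map $q\colon P_g=|\Sigma_{F_0}|\to A_{g,g}^{\trop}$ induces a homeomorphism $X_g\cong A_{g,g}^{\trop}$.
\end{proposition}

\begin{proof}
By Witt's theorem, every isotropic subspace lies in one of dimension $g$. So Lemma~\ref{lem:transitive} shows that every space in the colimit diagram maps to $|\Sigma_{F_0}|$, and $q$ is a quotient map. It is constant on $G_g$-orbits.

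Conversely, suppose $q(A)=q(A')$. All maps in the diagram are conjugations, so $\gamma u(A)\gamma^{-1}=u(A')$ for some $\gamma\in\Gamma$. Let $a$ be the upper left block of $\gamma$. Using $\gamma^{-1}=J^{-1}\gamma^*J$ and comparing upper right blocks gives $A'=aAa^*$. Moreover, $\gamma$ carries
\[
R^{2g}\cap\im(u(A)-1)=M(A)\oplus0
\]
onto $M(A')\oplus0$. Thus $a$ restricts to an isomorphism $M(A)\to M(A')$, which extends to some $h\in G_g$ by \eqref{eq:extend}. Now $hA=aA$, and taking adjoints gives $Ah^*=Aa^*$. Hence $hAh^*=A'$.
\end{proof}

\begin{remark}
In \cite{ABBCV}, the variety $\cA_{g,g}$ is introduced using a unimodular skew-Hermitian form of Witt index $g$, which is then identified with $J$. For odd $d$, every skew-Hermitian matrix over $R$ has the form $S-S^*$, so the first paragraph of the proof of Lemma~\ref{lem:transitive} gives this identification. For $d=2$, the choice of $J$ should be read as part of the definition: the unimodular form $\left(\begin{smallmatrix}0&1\\-1&\sqrt{-2}\end{smallmatrix}\right)$ represents $\sqrt{-2}$, and $J$ does not.
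\end{remark}

\part{Applications to cohomology}

\section{The spectral sequence and unstable classes}\label{sec:vanishing}

All nine values of $d$ are allowed in this section.

\begin{lemma}\label{lem:proper}
For $n\ge1$, the map
\[
b\colon X_{n-1}\times[0,\infty)\longrightarrow X_n,\qquad b(A,t)=\diag(A,t),
\]
is continuous and proper.
\end{lemma}

\begin{proof}
The formula is equivariant for $G_{n-1}\subset G_n$. For each $\sigma\in\Sigma_{n-1}$, it maps $\sigma\times[0,\infty)$ linearly onto a rational cone. So $b$ is well defined and continuous. On the compact set where $\rho_{n-1}(A)+t=1$, the function $\rho_n\circ b$ is positive, and therefore at least some $c>0$. By homogeneity, $\rho_n(b(A,t))\ge c\,(\rho_{n-1}(A)+t)$ everywhere, so $b$ is proper.
\end{proof}

In particular, the injection $i=b(-,0)$ is a closed embedding, as asserted in \eqref{eq:chain}.

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
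Consider the localization sequence
\[
\cdots\to H^{\BM}_m(X_{n-1})\xrightarrow{i_*}H^{\BM}_m(X_n)\xrightarrow{j}H^{\BM}_m(Y_n)\xrightarrow{\delta}H^{\BM}_{m-1}(X_{n-1})\to\cdots.
\]
By Lemma~\ref{lem:proper}, the map $i_*$ factors through $H^{\BM}_m(X_{n-1}\times[0,\infty))$. This group is zero, because the one-point compactification of $X_{n-1}\times[0,\infty)$ is a reduced cone. So $i_*=0$, and \eqref{eq:ses} is exact. By definition $d^1=j\delta$. Every $j$ is injective and every $\delta$ is surjective, so
\[
\ker d^1=\ker\delta=\im j=\im d^1,
\]
that is, $E^2=0$. Finally, $b$ maps the localization sequence of $X_{n-1}\times\{0\}\subset X_{n-1}\times[0,\infty)$ to the one above. Hence
\[
s\colon H^{\BM}_{m-1}(X_{n-1})\cong H^{\BM}_m(X_{n-1}\times(0,\infty))\xrightarrow{b_*}H^{\BM}_m(Y_n)
\]
is a section of $\delta$, where the first map is the inverse of the connecting isomorphism.
\end{proof}

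\begin{proof}[Proof of Corollary~\ref{cor:unstable}]
Take rational coefficients. The group $G_n$ acts properly on the contractible manifold $\PD_n$, and it preserves orientation because $\GL_n(\CC)$ is connected. Poincar\'e duality gives $H^k(G_n)\cong H^{\BM}_m(Y_n)$ for $m=n^2-k$. If $k<2n-2$, then $m-1>(n-1)^2=\dim X_{n-1}$, so $j$ is an isomorphism in \eqref{eq:ses}. The required injection is
\[
sj^{-1}\colon H^k(G_n)\cong H^{\BM}_m(Y_n)\longrightarrow H^{\BM}_{m+1}(Y_{n+1})\cong H^{2n+k}(G_{n+1}).
\]
It is a section of $d^1$. In particular the transpose of $d^1$ is injective, which is the formulation in \cite{ABBCV}.
\end{proof}

\section{The Hopf structure}\label{sec:hopf}

Coefficients are now rational. We use $d\neq1,3$ only in the last paragraph of the proof of Theorem~\ref{thm:hopf}.

\subsection{The complex of configurations}

\begin{definition}
A \emph{configuration} of \emph{degree} $m$ and \emph{rank} $r$ is a free $R$-module $M$ of rank $r$ together with vectors $v_1,\dots,v_m\in M$ that span $M\otimes_RE$. Let $\cC$ be the $\QQ$-vector space generated by the isomorphism classes $[M;v_1,\dots,v_m]$, subject to two relations: a symbol is alternating in the $v_i$, and it vanishes if some $v_i$ is zero.
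\end{definition}

Direct sum of modules and concatenation of vectors make $\cC$ an algebra, graded by rank and degree. It is graded-commutative with respect to degree, and its rank zero part is $\QQ\cdot1$.

Let $x=[M;v_1,\dots,v_m]$ and $I\subset\{1,\dots,m\}$. Write $v_I$ for the subsequence indexed by $I$, and $M_I\subset M$ for the saturation of its span. Put
\[
x|I=[M_I;v_I],\qquad x/I=[M/M_I;v_{I^c}].
\]
When all the $v_i$ are nonzero, define
\[
\partial x=\sum_{i=1}^m(-1)^{i-1}\,x|\{i\}^c.
\]
This is the usual simplicial boundary formula, so $\partial$ is a graded derivation with $\partial^2=0$. The configurations of rank at most $g$ span a subcomplex $\cC_{\le g}$.

\begin{proposition}\label{prop:model}
We have $H_m(\cC_{\le g},\partial)\cong H^{\BM}_m(X_g)$.
\end{proposition}

\begin{proof}
This is clear for $g=0$, so let $g\ge1$. Let $K$ be the simplicial complex in which every finite nonempty subset of $R^g\setminus\{0\}$ is a simplex. By \eqref{eq:extend}, the $G_g$-orbits of tuples of vertices are the isomorphism classes of configurations of nonzero vectors of rank at most $g$. So $\cC_{\le g}$ is the complex of $G_g$-coinvariants of the augmented oriented chains of $K$, shifted by one. These coinvariants compute the reduced rational homology of $K/G_g$. Indeed, in the filtration by skeleta, each orbit of simplices contributes a sphere modulo a finite group, whose reduced rational homology is the coinvariants of the orientation line. Thus
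\[
H_m(\cC_{\le g})\cong\widetilde H_{m-1}(K/G_g),\qquad\text{while}\qquad H^{\BM}_m(X_g)\cong\widetilde H_{m-1}(X_g\setminus\{0\}),
\]
the latter because $X_g$ is an open cone over a finite complex.

It suffices to show that $K$ and $P_g\setminus\{0\}$ are equivariantly homotopy equivalent. Both are convex, so we need only equivariant maps in the two directions. Define $f\colon K\to P_g\setminus\{0\}$ by extending $v\mapsto vv^*$ affinely. If $A$ generates a ray of $\Sigma_g$, let $f'(A)\in K$ be the barycenter of the finitely many shortest nonzero vectors of the Hermitian lattice $M(A)$. On a cone of $\Sigma_g$ with primitive ray generators $A_i$, set
\[
f'\Big(\sum t_iA_i\Big)=\sum t_if'(A_i)\Big/\sum t_i .
\]
The straight-line homotopies from $ff'$ and $f'f$ to the identity maps are equivariant. They are also continuous: the first moves each cone of $\Sigma_g$ within a rational cone, and by \eqref{eq:cover} the second moves each simplex of $K$ within a finite simplex.
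\end{proof}

\subsection{Dividing by the rank one class}

Let $\partial_0$ be the part of $\partial$ that preserves rank. Then $(\cC,\partial_0)$ is the associated graded of the rank filtration, so it too is a differential graded algebra. The element $e=[R;1]$ has degree one and satisfies
\[
e^2=0,\qquad \partial e=1,\qquad \partial_0e=0.
\]
Let $\cB=(\cC/e\,\cC,\partial_0)$, and let $\cB_g$ be its part of rank $g$.

\begin{proposition}\label{prop:quotient}
The projection $(\cC_{\le g},\partial)\to(\cB_g,\partial_0)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
It is a surjective chain map with kernel $\cN=\cC_{\le g-1}+e\,\cC_{\le g-1}$. Since $e^2=0$, we have $e\cN\subset\cN$. If $z\in\cN$ is a cycle, then $\partial(ez)=z-e\,\partial z=z$. So $\cN$ is acyclic.
\end{proof}

\subsection{The coproduct}

For an ordered partition $(I_1,\dots,I_p)$ of $\{1,\dots,m\}$, let $\sgn(I_1,\dots,I_p)$ be the sign of the permutation that lists the parts in turn, each in increasing order. Following \cite{AMP,PW}, define
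\[
\Delta x=\sum_{I\subset\{1,\dots,m\}}\sgn(I,I^c)\;x|I\otimes x/I.
\]
This respects the two relations, and it preserves total rank and degree. Tensor products carry the Koszul signs for degree.

\begin{lemma}\label{lem:bialgebra}
With this coproduct, $(\cC,\partial_0)$ is a differential graded bialgebra.
\end{lemma}

\begin{proof}
The counit is the projection to rank zero. Restriction and quotient commute with direct sums, so $\Delta$ is multiplicative. It is coassociative because both iterated coproducts of $x$ equal
\[
\sum\sgn(I,I',I'')\;[M_I;v_I]\otimes[M_{I\cup I'}/M_I;v_{I'}]\otimes[M/M_{I\cup I'};v_{I''}].
\]
For compatibility with $\partial_0$, suppose all the $v_i$ are nonzero. Then
\[
\Delta\partial_0x=\sum\sgn(\{i\},I,I')\;[M_I;v_I]\otimes[M/M_I;v_{I'}],
\]
summed over the ordered partitions $(\{i\},I,I')$ with $M_{I\cup I'}=M$. The terms with $v_i\in M_I$ sum to $(\partial_0\otimes1)\Delta x$: they arise by deleting $v_i$ from $x|(I\cup\{i\})$ without lowering its rank. The terms with $v_i\notin M_I$ sum to $(1\otimes\partial_0)\Delta x$. To see this, fix $I$. If the vectors of $x/I$ are nonzero, these terms arise by deleting $v_i$ from $x/I$, and the Koszul sign $(-1)^{|I|}$ moves $i$ past $I$. Otherwise $x/I=0$, and each of these terms vanishes because its second factor still contains a zero vector.
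\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hopf}]
We have $\Delta e=e\otimes1+1\otimes e$ and $\partial_0e=0$, so $\cB$ inherits the structure of a differential graded bialgebra. By the K\"unneth formula, $H_*(\cB)$ is a graded-commutative bialgebra, bigraded by rank and degree. Its rank zero part is $\QQ$, so it has an antipode, defined by induction on rank. Propositions~\ref{prop:model} and~\ref{prop:quotient} give
\[
H_{g+k}(\cB_g)\cong H_{g+k}(\cC_{\le g})\cong H^{\BM}_{g+k}(X_g).
\]
In particular $H_*(\cB)$ is finite-dimensional in each rank, and its bigraded dual $\bigoplus_{g,k}H_c^{g+k}(X_g)$ is a graded-cocommutative Hopf algebra.

For $d\ne1,3$, Proposition~\ref{prop:trop} and Theorem~\ref{thm:comparison} identify $H_c^{g+k}(X_g)$ with $W_0H_c^{g+k}(\cA_{g,g};\QQ)$.
\end{proof}

\end{document}
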